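\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\cell{\operatorname{cell}}
\newcommand\cof{\operatorname{cof}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Filt{\operatorname{Filt}}
\newcommand\Seg{\operatorname{Seg}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\id{\operatorname{id}}
\newcommand\SCOMB{\mathbf{SCOMB}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\Gra{\mathbf{Gra}}
\newcommand\Inj{\mathbf{Inj}}
\newcommand\two{\mathbf{2}}
\newcommand\down{{\downarrow}}
\newcommand\cc{\mathcal{C}}
\newcommand\cd{\mathcal{D}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
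\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\newcommand\cs{\mathcal{S}}
\newcommand\ct{\mathcal{T}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\newcommand\cz{\mathcal{Z}}
\newcommand\bz{\mathbb{Z}}
\newcommand\bq{\mathbb{Q}}


\begin{document}
\title{Cellular categories without cocompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider accessible categories, and $\infty$-categories, with a class of cellular morphisms generated by a set. We prove that they are closed under small limits along accessible functors which preserve cellular morphisms, their pushouts and their transfinite composites. This removes cocompleteness and cocontinuity from the limit theorem of Makkai and Rosick\'y and extends it to $\infty$-categories. We find the optimal size of generators of a left-induced structure and give applications to deconstructible classes. We show by examples that the remaining assumptions are needed, and that a version for non-accessible functors is equivalent to Vop\v enka's principle.
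\end{abstract}

\maketitle

\section{Introduction}
A cellular category has a distinguished class of morphisms which can be pushed out and composed transfinitely. Makkai and Rosick\'y \cite{MR} introduced this concept for cocomplete categories. They call a cellular category combinatorial if it is locally presentable and its class is the left part of a cofibrantly generated weak factorization system. Their limit theorem (\cite{MR} 3.2 and 3.3) says that pseudopullbacks, and all PIE-limits, of combinatorial categories along colimit preserving cellular functors are combinatorial. However, attaching cells requires only pushouts and transfinite composites of cellular morphisms. We call these colimits cellular. The other colimits are often missing, or are not preserved. For instance, the category of flat modules has the cellular colimits given by pure monomorphisms but need not be cocomplete. The functors $\Tor_n(N,-)$ on modules preserve these colimits but need not preserve cokernels. We therefore study accessible categories having just the cellular colimits and generated by a set of cellular morphisms. We call them semicombinatorial.

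Our main result is that a cellular structure left-induced from a semicombinatorial one along an accessible cellular functor is semicombinatorial (Theorem \ref{main}). It follows that semicombinatorial categories are closed under pseudopullbacks, and under all small limits and cotensors (Theorem \ref{pullback} and Corollary \ref{limits}). The proofs are given for $\infty$-categories, where the result seems to be new even for colimit preserving functors between presentable $\infty$-categories. If the data are presented in a regular cardinal $\kappa$, the left-induced structure is generated by morphisms between $\kappa^+$-presentable objects. This is optimal for every $\kappa$, and the bound drops to $\kappa$ when colimits of chains of one shorter infinite length exist and are preserved. In the last section we show that one cannot omit the preservation of either kind of cellular colimits, the smallness of the limit, or the accessibility of the categories or of the functors. For non-accessible functors one case remains, the intersection of a semicombinatorial structure with a preimage of another one. We prove that this case is equivalent to Vop\v enka's principle (Theorem \ref{vp}).

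The limit theorem of \cite{MR} has been developed in several ways for locally presentable ordinary categories. Barton \cite{Ba} and Henry \cite{He} work with versions in a fixed uncountable cardinal, and \cite{Ba} shows that combinatorial model categories lack pseudopullbacks. Accessible weak factorization systems were lifted in \cite{BG}, \cite{HKRS} and \cite{GKR}. Cellular generation without retracts was characterized by Cox, Kamsma and Rosick\'y \cite{CKR}. For presentable $\infty$-categories, preimages of strongly saturated classes are treated in \cite{L} 5.5.4.16, and deconstructible classes in accessible exact categories are studied in \cite{Ke}.

We use the limit theorem for accessible categories (\cite{MP}, \cite{L}), and we borrow two ideas. One is that of a good diagram, due to Lurie and developed in \cite{MRV}; in module theory it corresponds to the Hill lemma (see \cite{S}). The other is the back-and-forth comparison of two presentations, used in \cite{L} Section 5.4.6 and in \cite{MR}. In our setting, a small approximation of a morphism cannot be pushed out until it is known to be cellular. We deal with this by making a presentation of the domain a part of the good diagram. A single back-and-forth argument then gives an approximation which is small and cellular and leaves a cellular remainder.

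\section{Semicombinatorial categories}
By a \emph{category} we mean a locally small $\infty$-category in the sense of \cite{L}. Ordinary categories are identified with their nerves. We keep the vocabulary of \cite{AR}: we say isomorphism for equivalence, $\kappa$-presentable for $\kappa$-compact, locally presentable for presentable, and pseudopullback for a pullback of $\infty$-categories. A reader interested in ordinary categories may read ``set'' for ``space''. The letters $\kappa,\lambda,\mu$ denote infinite regular cardinals, and a $\mu$-chain is any diagram indexed by $\mu$. We write $\ck^2$ for the category of morphisms of $\ck$ and $\ck_\kappa$ for the full subcategory of $\kappa$-presentable objects.

\begin{rem}\label{facts}
We will use the following standard facts.

(1) If $\ck$ has $\kappa$-filtered colimits then $\ck_\kappa$ is closed under retracts and under the $\kappa$-small colimits existing in $\ck$, and morphisms of $\ck_\kappa$ are $\kappa$-presentable in $\ck^2$ (\cite{L} Section 5.3.4).

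(2) If $\ck$ is $\kappa$-accessible then every object is a $\kappa$-directed colimit of objects of $\ck_\kappa$, and every morphism is a $\kappa$-directed colimit in $\ck^2$ of morphisms of $\ck_\kappa$ (\cite{L} Section 5.3.1 and 5.3.5.15).

(3) Given an accessible functor between accessible categories, there are arbitrarily large $\kappa$ such that both categories are $\kappa$-accessible and the functor preserves $\kappa$-filtered colimits and $\kappa$-presentable objects (\cite{AR} 2.19, \cite{L} Section 5.4.2).

(4) Accessible categories are closed under small products, pseudopullbacks along accessible functors, cotensors $\ck^\cc$ with small categories $\cc$, and undercategories. The projections are accessible (\cite{MP} Chapter 5, \cite{L} Sections 5.4.4--5.4.7).

(5) Consider a diagram in the pseudopullback of $F:\ck\to\cm$ and $G:\cl\to\cm$. If its two components have colimits preserved by $F$ and $G$, then it has a colimit, calculated componentwise. This holds because mapping spaces of a pseudopullback are pullbacks of mapping spaces.
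\end{rem}

A chain $(K_\alpha)_{\alpha<\delta}$, where $\delta>0$, is \emph{smooth} if $K_\beta=\colim_{\alpha<\beta}K_\alpha$ for all limit ordinals $\beta<\delta$. Its \emph{links} are the morphisms $K_\alpha\to K_{\alpha+1}$ and its \emph{composite} is $K_0\to\colim K_\alpha$.

\begin{defi}\label{cellular}
A \emph{cellular category} is a category $\ck$ with a class $\cell(\ck)$ of \emph{cellular} morphisms, containing the isomorphisms, such that
\begin{enumerate}
\item pushouts of cellular morphisms along arbitrary morphisms exist and are cellular, and
\item every smooth chain with cellular links has a colimit, and its composite is cellular.
\end{enumerate}
The colimits in (1) and (2) are called \emph{cellular colimits}.
\end{defi}

Unlike \cite{MR}, we require no other colimits. For $\cx\subseteq\cell(\ck)$, let $\cell(\cx)$ consist of the composites of smooth chains whose links are pushouts of morphisms from $\cx$. Such chains can be pushed out and concatenated, so $\cell(\cx)$ is again a cellular structure. Its closure under retracts is denoted by $\cof(\cx)$. We say that $\cx$ \emph{generates} $\ck$ if $\cell(\cx)=\cell(\ck)$.

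\begin{defi}
A cellular category is \emph{semicombinatorial} if it is accessible and generated by a set of morphisms.
\end{defi}

\begin{exam}\label{examples}
(1) The combinatorial categories of \cite{MR} are semicombinatorial, by \cite{L} A.1.5.12 or \cite{MRV} B.1. One of them is the category of modules over a ring with pure monomorphisms (see \cite{LPRV}).

(2) Any accessible category is semicombinatorial if only isomorphisms are cellular.

(3) Flat modules over a ring form an accessible category, which is cellular with respect to pure monomorphisms. Theorem \ref{main}, applied to its embedding into all modules, will show that it is semicombinatorial.
\end{exam}

\begin{rem}\label{soa}
The small object argument needs only cellular colimits. Let $\cx$ be a set of cellular morphisms with $\lambda$-presentable domains in a cellular category with $\lambda$-filtered colimits. Then every morphism factorizes as $pc$, where $c\in\cell(\cx)$ and $p$ has the right lifting property with respect to $\cx$. One performs $\lambda$ rounds, and in each round one attaches a cell for every homotopy class of lifting problems, one cell after another. In a locally presentable category, $\cof(\cx)$ is thus the left part of a weak factorization system (for $\infty$-categories see \cite{K} Section 9.6). In particular, it is a cellular structure.
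\end{rem}

We will have to speak about colimits before we know that they exist. To this end we regard $\ck$ as a replete full subcategory of $\overline{\ck}$, the opposite of the (possibly not locally small) category of functors from $\ck$ to spaces. The category $\overline{\ck}$ has small colimits, and the embedding preserves and reflects the colimits existing in $\ck$.

Let $\Seg(P)$ be the lattice of initial segments of a poset $P$, and put $\down p=\{q\mid q\leq p\}$. A diagram $D:P\to\ck$ gives a functor
$$
\Seg(P)\to\overline{\ck},\qquad S\mapsto D_S=\colim_{p\in S}Dp,
$$
with $D_{\down p}=Dp$. For all initial segments $S,T$ and every directed family $(S_j)$, we have
\begin{equation}\label{unions}
D_{S\cup T}=D_S\amalg_{D_{S\cap T}}D_T
\qquad\text{and}\qquad
D_{\bigcup S_j}=\colim_j D_{S_j}.
\tag{$*$}
\end{equation}
Indeed, identify $S$ with the presheaf of spaces on $P$ which is a point on $S$ and empty elsewhere. Our functor is then the restriction of the colimit preserving extension of $D$ to presheaves, and for presheaves both formulas hold pointwise.

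Suppose that a $\kappa$-directed initial segment $I$ of $P$ is given. We call $S\in\Seg(P)$ \emph{bounded} if $S\cap I$ has a greatest element and $|S\setminus I|<\kappa$. The next definition is a variant of the good diagrams of \cite{L} and \cite{MRV}, with $I$ in place of the least element.

\begin{defi}
Let $\ck$ be cellular and $\cx\subseteq\cell(\ck)$. A diagram $D:P\to\ck$ is \emph{$\kappa$-good with base $I$ and cells in $\cx$} if $I$ is a $\kappa$-directed initial segment and $P\setminus I$ is enumerated as $(c_\beta)_{\beta<\gamma}$ so that
\begin{enumerate}
\item $P_\beta=I\cup\{c_\alpha\mid\alpha<\beta\}$ is an initial segment for each $\beta\leq\gamma$, and
\item for each $c\in P\setminus I$, the segment $\partial c=\{p\mid p<c\}$ is bounded and $D_{\partial c}\to Dc$ is a pushout in $\ck$ of a morphism from $\cx$.
\end{enumerate}
\end{defi}

The bounded segments of a $\kappa$-good diagram form a $\kappa$-directed family with union $P$. If $R$ is an initial segment containing $I$ and $S$ is bounded, then $R\cap S$ is bounded.

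\begin{lemma}\label{segments}
Let $D:P\to\ck$ be $\kappa$-good with base $I$ and cells in $\cx$.

{\rm (1)} Let $R\subseteq T$ be initial segments with $R\cap I=T\cap I$ and $D_R\in\ck$. Then $D_T\in\ck$, and $D_R\to D_T$ is the composite of a smooth chain of pushouts of morphisms from $\cx$, one for each element of $T\setminus R$.

{\rm (2)} We have $D_S\in\ck$ for every bounded $S$. If $\ck$ has $\kappa$-filtered colimits, and both $\cx$ and the objects $Di$, $i\in I$, lie in $\ck_\kappa$, then $D_S\in\ck_\kappa$.
\end{lemma}
\begin{proof}
(1) The segments $T_\beta=R\cup(T\cap P_\beta)$ form a smooth chain from $R$ to $T$. We have $T_{\beta+1}=T_\beta$ unless $c_\beta\in T\setminus R$. In that case
$$
T_{\beta+1}=T_\beta\cup\down c_\beta,\qquad T_\beta\cap\down c_\beta=\partial c_\beta.
$$
By \eqref{unions}, the chain $(D_{T_\beta})$ is smooth in $\overline{\ck}$, and after omitting repetitions its links are pushouts of the morphisms $D_{\partial c}\to Dc$ with $c\in T\setminus R$. By induction, all these colimits are cellular colimits of $\ck$.

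(2) Apply (1) to $S\cap I=\down i\subseteq S$ and use \ref{facts}(1).
\end{proof}

The following lemma adapts the fat small object argument (\cite{MRV} 4.11) to our setting.

\begin{lemma}\label{fat}
Let $\ck$ be a cellular category with $\kappa$-filtered colimits and $\cx$ a class of cellular morphisms with $\kappa$-presentable domains. Let $(K_\alpha)_{\alpha\leq\gamma}$ be a smooth chain whose links are pushouts of morphisms from $\cx$. Then any $\kappa$-directed diagram $D:I\to\ck$ with colimit $K_0$ extends to a $\kappa$-good diagram on $P=I\cup\{c_\beta\mid\beta<\gamma\}$, with base $I$ and cells in $\cx$, such that $D_I\to D_P$ is isomorphic to $K_0\to K_\gamma$.
\end{lemma}
\begin{proof}
To keep track of coherence, we include the given chain in the diagram. Once $P_\beta$ is defined, let $Q_\beta$ arise from it by adjoining a chain $(k_\alpha)_{\alpha\leq\gamma}$, where $p<k_\alpha$ precisely for $p\in P_{\min(\alpha,\beta)}$. By recursion on $\beta\leq\gamma$, we define $P_\beta$ and extend $D$ to $Q_\beta$ so that $D$ is $\kappa$-good on $P_\beta$, it is the given chain on the elements $k_\alpha$, and the morphism
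$$
\theta_\beta:D_{P_\beta}\to K_\beta
$$
induced by $P_\beta\subseteq\down k_\beta$ is an isomorphism. For $\beta=0$ we compose the colimit cocone with the chain. For a limit $\beta$ we take the union. Then $\theta_\beta=\colim_{\alpha<\beta}\theta_\alpha$ by \eqref{unions} and smoothness.

Suppose that $D$ is defined on $Q_\beta$, and that $K_\beta\to K_{\beta+1}$ is the pushout of $X\to X'$ from $\cx$ along $a:X\to K_\beta$. By \eqref{unions} and \ref{segments}(2), $K_\beta$ is the $\kappa$-directed colimit in $\ck$ of the objects $D_S$ with $S\subseteq P_\beta$ bounded. Hence $a$ factorizes through some $D_S$. We adjoin $c_\beta$ with $\partial c_\beta=S$. Every simplex of $Q_{\beta+1}$ containing $c_\beta$ lies in the join
$$
S\star\{c_\beta\}\star\{k_\alpha\mid\alpha>\beta\}.
$$
Thus an extension of $D$ to $Q_{\beta+1}$ is given by a factorization of $D_S\to K_{\beta+1}$. We take the factorization through $Dc_\beta=D_S\amalg_X X'$. Then $\theta_{\beta+1}$ is the composite of the canonical isomorphisms
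\[
D_{P_{\beta+1}}\cong D_{P_\beta}\amalg_{D_S}Dc_\beta\cong K_\beta\amalg_X X'\cong K_{\beta+1}.\qedhere
\]
\end{proof}

We will need the back-and-forth argument in the following form.

\begin{lemma}\label{interlace}
Let $\mu\leq\kappa$ and let $\cm$ have $\kappa$-filtered colimits. Let $E:J\to\cm$ and $E':J'\to\cm$ be $\kappa$-directed diagrams of $\kappa$-presentable objects with the same colimit $Z$, and let $j\in J$, $j'\in J'$. Then there are non-decreasing sequences $(j_\alpha)_{\alpha<\mu}$ above $j$ and $(j'_\alpha)_{\alpha<\mu}$ above $j'$, and a $\mu$-chain $C$ in $\cm/Z$, whose restrictions to the even and the odd ordinals are the chains $(Ej_\alpha)$ and $(E'j'_\alpha)$.
\end{lemma}
\begin{proof}
An object of $\cm/Z$ with a $\kappa$-presentable domain is $\kappa$-presentable. So we can pass to $\cm/Z$ and assume that $Z$ is terminal. We build $C$ by recursion, taking unions at limit ordinals. Suppose that it is defined below $\beta<\mu$. We treat an even $\beta$; the odd case is symmetric.

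Let $\Gamma(N)$ be the space of cocones from $C|\beta$ to $N$, and let $\Gamma_0(N)$ be the space of cocones from the even part of $C|\beta$ to $N$. Both functors are $\kappa$-small limits of functors $\Map(C\alpha,-)$, so they preserve $\kappa$-filtered colimits. Both send $Z$ to a point. Hence the directed colimits of sets
$$
\colim_{k\in J}\pi_0\Gamma(Ek)\qquad\text{and}\qquad\colim_{k\in J}\pi_0\Gamma_0(Ek)
$$
are singletons. If $k$ lies above $j$ and above all elements of $J$ chosen so far, then $E$ provides a cocone $e_k\in\Gamma_0(Ek)$, compatibly in $k$. Therefore, for a large enough $k$, some point of $\Gamma(Ek)$ restricts to the component of $e_k$. The restriction $\Gamma(Ek)\to\Gamma_0(Ek)$ is a Kan fibration, so some point restricts to $e_k$ itself. This point extends $C$ to $\beta$, with $C\beta=Ek$.
\end{proof}

Both the even and the odd ordinals are cofinal in $\mu$. Thus the colimits of $(Ej_\alpha)$ and $(E'j'_\alpha)$ are isomorphic over $Z$, in any category containing $\cm$ where they exist.

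\section{Limits of semicombinatorial categories}
A functor between cellular categories is \emph{cellular} if it preserves cellular morphisms and cellular colimits. If $U:\ck\to\cl$ is cellular and $\cell(\ck)=U^{-1}\cell(\cl)$, we say that $\ck$ is \emph{left-induced} from $\cl$ along $U$.

\begin{theo}\label{main}
Let a cellular category $\ck$ be left-induced from $\cl$ along $U$.

{\rm (1)} If $\ck$ and $U$ are accessible and $\cl$ is semicombinatorial, then $\ck$ is semicombinatorial.

{\rm (2)} More precisely, let $\mu\leq\kappa$ and assume that
\begin{enumerate}
\item[(a)] $\ck$ is $\kappa$-accessible and has colimits of $\mu$-chains,
\item[(b)] $\cl$ has $\kappa$-filtered colimits and is generated by morphisms of $\cl_\kappa$,
\item[(c)] $U$ preserves $\kappa$-filtered colimits, colimits of $\mu$-chains and $\kappa$-presentable objects.
\end{enumerate}
Then $\ck$ is generated by a set of morphisms of $\ck_\lambda$, where $\lambda=\max(\kappa,\mu^+)$.
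\end{theo}
\begin{proof}
For $\mu=\kappa$, the assumptions on $\mu$-chains follow from the others. So (1) follows from (2) and \ref{facts}(3), and we prove (2).

Let $\cy$ be a generating class of morphisms of $\cl_\kappa$. Let $\cx$ consist of those cellular morphisms of $\ck$ which are colimits in $\ck^2$ of $\mu$-chains of morphisms of $\ck_\kappa$. Up to isomorphism, $\cx$ is a set, and it lies in $\ck_\lambda$ by \ref{facts}(1). We will show that $\cx$ generates $\ck$.

\smallskip
\emph{Step 1.} Let $D:P\to\cl$ be a $\kappa$-good diagram with base $I$ and cells in $\cy$, such that $Di\in\cl_\kappa$ for $i\in I$. Let $R\supseteq I$ be an initial segment and $h$ a morphism of $\ck$ with a given isomorphism
$$
Uh\cong(D_R\to D_P).
$$
Let $q\in P$. We claim that any $g\to h$ in $\ck^2$, where $g$ is a morphism of $\ck_\kappa$, has a factorization $g\to x\to h$ such that $x\in\cx$ and
\begin{equation}\label{approx}
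Ux\cong(D_{R\cap S}\to D_S)\quad\text{over } Uh
\tag{$**$}
\end{equation}
for some initial segment $S$ containing $q$.

By \ref{facts}(2), $h$ is a $\kappa$-directed colimit of morphisms $h_j$ of $\ck_\kappa$. The given $g\to h$ factorizes through one of them. Now $Uh$ is the colimit of two $\kappa$-directed diagrams of $\kappa$-presentable objects of $\cl^2$. The first consists of the morphisms $Uh_j$. The second consists of the morphisms $D_{R\cap T}\to D_T$ with $T$ bounded; here we use \eqref{unions} and \ref{segments}(2). Lemma \ref{interlace} yields interlaced sequences $(j_\alpha)_{\alpha<\mu}$ and $(T_\alpha)_{\alpha<\mu}$ such that $g\to h$ factorizes through $h_{j_0}$ and $q\in T_0$. Put
$$
x=\colim_{\alpha<\mu}h_{j_\alpha},\qquad S=\bigcup_{\alpha<\mu}T_\alpha.
$$
The colimit of the interlaced chain in $\overline{\cl}{}^{\,2}$ is $Ux$ by (c), and it is $D_{R\cap S}\to D_S$ by \eqref{unions}. This gives \eqref{approx}. In particular, $D_{R\cap S}$ lies in $\cl$. Since $R\supseteq I$, Lemma \ref{segments}(1) applies to $R\cap S\subseteq S$ and shows that $Ux$ is cellular. Hence $x$ is cellular, so $x\in\cx$.

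\smallskip
\emph{Step 2.} We show that every cellular $f:A\to B$ factorizes as $f=hc$, where $c\in\cell(\cx)$ and $Uh$ is an isomorphism.

Write $A$ as a $\kappa$-directed colimit of $\kappa$-presentable objects $A_i$, $i\in I$. By \ref{fat}, the diagram $(UA_i)$ extends to a $\kappa$-good diagram $D:P\to\cl$ with cells in $\cy$ and $Uf\cong(D_I\to D_P)$. We identify $D_P$ with $UB$. Let $\cz$ be the pseudopullback of
$$
\ck/B\xrightarrow{\ U\ }\overline{\cl}/UB\longleftarrow\Seg(P).
$$
Its objects are pairs $(h:C\to B,R)$ with an isomorphism $UC\cong D_R$ over $UB$. We construct a chain $z_\xi=(h_\xi:C_\xi\to B,R_\xi)$ in $\cz$, starting from $z_0=(f,I)$, such that $(C_\xi)$ is a smooth chain whose links are pushouts of morphisms from $\cx$.

Suppose that $R_\xi\neq P$, and choose $q\notin R_\xi$. Step 1, applied to $h_\xi$ and any $g\to h_\xi$, gives $x:X\to X'$ in $\cx$, a square $x\to h_\xi$ and a segment $S$ containing $q$. This square is the same thing as a span $C_\xi\leftarrow X\to X'$ in $\ck/B$. By \eqref{approx}, its image under $U$ is isomorphic in $\overline{\cl}/UB$ to
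$$
D_{R_\xi}\leftarrow D_{R_\xi\cap S}\to D_S,
$$
by an isomorphism extending the given $UC_\xi\cong D_{R_\xi}$. We thus have a span
$$
z_\xi\leftarrow(X\to B,\,R_\xi\cap S)\to(X'\to B,\,S)
$$
in $\cz$. Since $x$ is cellular, the first component has a pushout, which $U$ preserves. The second component has the pushout $R_\xi\cup S$, which is preserved by \eqref{unions}. By \ref{facts}(5), the span has a pushout
$$
z_{\xi+1}=(C_\xi\amalg_X X'\to B,\ R_\xi\cup S).
$$
At a limit ordinal $\xi$, the colimit of $(C_\eta)_{\eta<\xi}$ is cellular, so it exists and $U$ preserves it. By \eqref{unions} and \ref{facts}(5), we can put $z_\xi=\colim_{\eta<\xi}z_\eta$.

The segments $R_\xi$ increase strictly, so $R_\xi=P$ for some $\xi$. Then $Uh_\xi$ is an isomorphism and $A\to C_\xi$ belongs to $\cell(\cx)$.

\smallskip
\emph{Step 3.} It remains to show that $h\in\cell(\cx)$ whenever $Uh$ is an isomorphism.

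Let $\cx_0$ consist of the morphisms from $\cx$ inverted by $U$. By \ref{soa}, $h=pc$ where $c\in\cell(\cx_0)$ and $p$ has the right lifting property with respect to $\cx_0$. Since $U$ preserves cellular colimits, it inverts $c$, and hence $p$. Write $p$ as a $\kappa$-directed colimit of morphisms $p_j$ of $\ck_\kappa$. The images under $U$ of their domains form a $\kappa$-good diagram $D$ without cells, and $Up\cong\id_{D_P}$. Step 1 with $R=P=I$ shows that each $p_j\to p$ factorizes through some $x\in\cx$ with $Ux\cong\id_{D_S}$. Such an $x$ belongs to $\cx_0$. So each square $p_j\to p$ has a diagonal.

Let $N\in\ck_\kappa$. The map of spaces $\Map(N,p)$ is the directed colimit of the maps $\Map(N,p_j)$, and every square of the colimit cocone has a diagonal. Any square from $S^{n-1}\to *$ to $\Map(N,p)$, where $n\geq0$, factorizes through one of these squares, so it has a diagonal too. Hence $\Map(N,p)$ is an isomorphism. As $\ck$ is $\kappa$-accessible, $p$ is an isomorphism, and $h\in\cell(\cx)$.
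\end{proof}

\begin{exam}\label{sharp}
For $\mu=\kappa$ the bound $\kappa^+$ cannot be improved, whatever $\kappa$ is. Let both $\ck$ and $\cl$ be the ordered set $\kappa+1$. It is locally $\kappa$-presentable, and its $\kappa$-presentable objects are the ordinals below $\kappa$. Let $\cl$ be generated by the morphisms $0\to\beta$ with $\beta<\kappa$ even. Its cellular morphisms are the identities and the morphisms with an even codomain, including $\kappa$. Put $U0=0$, $U\kappa=\kappa$ and $U\alpha=2\cdot\alpha+1$ otherwise. Then $U$ preserves finite colimits, $\kappa$-filtered colimits and $\kappa$-presentable objects.

The class $U^{-1}\cell(\cl)$ consists of the identities and the morphisms $\alpha\to\kappa$. Smooth chains of these are eventually constant, so this is a left-induced cellular structure. It contains no morphism of $\ck_\kappa$ except identities. For $\kappa=\omega$, the functor $U$ even preserves all colimits.
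\end{exam}

We turn to limits. In a product, a pseudopullback or a cotensor of cellular categories, we declare a morphism cellular if all its components are.

\begin{lemma}\label{products}
A small product of semicombinatorial categories is semicombinatorial.
\end{lemma}
\begin{proof}
The product $\prod\ck_j$ is accessible and has componentwise cellular colimits. Let a set $\cx_j$ generate $\ck_j$. By accessibility, there is a set of objects of $\ck_j$ such that every object receives a morphism from one of them. Add their identities to $\cx_j$. Then every identity is a pushout of a morphism from $\cx_j$. Given a cellular morphism of the product, we can now prolong the chains presenting its components by identities to a common length. Thus $\prod\cx_j$ generates $\prod\ck_j$.
\end{proof}

\begin{theo}\label{pullback}
Let $\ck$ and $\cl$ be semicombinatorial and $\cm$ accessible. Let $F:\ck\to\cm$ and $G:\cl\to\cm$ be accessible functors preserving cellular colimits. Then their pseudopullback $\cp$ is semicombinatorial.
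\end{theo}
\begin{proof}
By \ref{facts}(5), with induction on the length in the case of chains, $\cp$ has cellular colimits and they are calculated componentwise. So $\cp$ is a cellular category, left-induced along $\cp\to\ck\times\cl$. Now use \ref{facts}(4), \ref{products} and \ref{main}.
\end{proof}

For combinatorial categories and colimit preserving functors, this is \cite{MR} 3.2. Let $\SCOMB$ be the large $\infty$-category of semicombinatorial categories and accessible cellular functors.

\begin{coro}\label{limits}
$\SCOMB$ has small limits and cotensors with small categories. They are calculated on the underlying categories, with componentwise cellular morphisms. In particular, ordinary semicombinatorial categories are closed under PIE-limits, pseudolimits and lax limits.
\end{coro}
\begin{proof}
A functor into a product or a pseudopullback is accessible and cellular if and only if its components are. So \ref{products} and \ref{pullback} give products and pullbacks in $\SCOMB$. They are preserved by the forgetful functor, and by the functor sending $\ck$ to the full subcategory $\cell(\ck)$ of $\ck^2$. Hence all small limits exist and are preserved by these two functors (\cite{L} Section 4.4.2).

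The cotensor $\ck^\cc$ is accessible and has pointwise cellular colimits. It is left-induced along $\ck^\cc\to\prod_{C\in\cc}\ck$, so \ref{main} applies. Finally, up to equivalence, inserters are pseudopullbacks of $\cl^2\to\cl\times\cl$ and equifiers are pseudopullbacks of $\cl^2\to\cl^{\rightrightarrows}$.
\end{proof}

\begin{coro}\label{preimage}
Let $F_j:\ck\to\cl_j$ be a small family of accessible functors between semicombinatorial categories which preserve cellular colimits. Then $\cell(\ck)\cap\bigcap_jF_j^{-1}\cell(\cl_j)$ is a semicombinatorial structure on $\ck$.
\end{coro}
\begin{proof}
This class is a cellular structure left-induced along the functor $\ck\to\ck\times\prod\cl_j$ with components $\id$ and $F_j$.
\end{proof}

\begin{rem}\label{modules}
For a set $\cs$ of objects of a Grothendieck category, let $\Filt(\cs)$ consist of the unions of smooth chains of subobjects which start at $0$ and have consecutive factors in $\cs$. Classes of this form are called \emph{deconstructible}. A class $\cd$ is deconstructible if and only if the monomorphisms with cokernels in $\cd$ form a cellular structure generated by a set (\cite{SS} 2.7, \cite{MRV} 5.4).

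Let $F$ be any additive functor between module categories which preserves directed colimits. Examples are $\Tor_n(N,-)$, and $\Hom(N,-)$ for a finitely presentable $N$. Pure exact sequences are directed colimits of split ones, so $F$ keeps them exact. Hence $F$ preserves the cellular colimits given by pure monomorphisms. If $\cd$ is deconstructible then, by \ref{examples}(1) and \ref{preimage}, the pure monomorphisms with cokernels in $F^{-1}\cd$ are generated by a set. Let $\cs$ be the set of cokernels of the generators. Then $FM\in\cd$ if and only if $M$ is the union of a smooth chain of pure submodules which starts at $0$ and has consecutive factors in $\cs$.
\end{rem}

The elimination of retracts, which is an input of the proof in \cite{MR}, is a consequence of \ref{main}. For ordinary categories, part (1) below is \cite{L} A.1.5.12, and part (2) is \cite{MR} 3.8 with the bound of \cite{Ba} 4.3.3.

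\begin{coro}\label{retracts}
Let $\kappa$ be uncountable, $\cl$ locally $\kappa$-presentable and $\cy$ a set of morphisms of $\cl_\kappa$.

{\rm (1)} We have $\cof(\cy)=\cell(\cy')$ for a set $\cy'$ of morphisms of $\cl_\kappa$.

{\rm (2)} Let $\ck$ be locally $\kappa$-presentable and let $U:\ck\to\cl$ preserve colimits and $\kappa$-presentable objects. Then $U^{-1}\cof(\cy)=\cof(\cx)$ for a set $\cx$ of morphisms of $\ck_\kappa$.
\end{coro}
\begin{proof}
(1) Let $\ce$ be the ordinary category with one object and one non-identity morphism, which is idempotent. The category $\cl^\ce$ is locally $\kappa$-presentable. The evaluation $\cl^\ce\to\cl$ preserves colimits. It also preserves $\kappa$-presentable objects, because its right adjoint, given by $L\mapsto L\times L$, preserves $\kappa$-filtered colimits. By \ref{main}(2) with $\mu=\omega$, the structure left-induced from $\cell(\cy)$ is generated by a set $\cy_1$ of morphisms between $\kappa$-presentable objects.

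Let $\cy'$ be the image of $\cy_1$ under $\colim:\cl^\ce\to\cl$. This functor splits idempotents, so $\cy'$ lies in $\cof(\cy)$ and in $\cl_\kappa$. Any retract $f$ of $g\in\cell(\cy)$ is the colimit of a diagram $\ce\to\cl^2$ with value $g$ (\cite{L} Section 4.4.5). Such a diagram is a morphism of $\cl^\ce$ belonging to $\cell(\cy_1)$. Since $\colim$ preserves colimits, $f\in\cell(\cy')$.

(2) By (1) and \ref{main}(2) with $\mu=\omega$, the preimage is $\cell(\cx)$ for a set $\cx$ of morphisms of $\ck_\kappa$. It is also closed under retracts.
\end{proof}

Together with \ref{limits}, part (1) shows that presentable $\infty$-categories with a weak factorization system generated by a set are closed under small limits and cotensors, along functors preserving colimits and left classes.

In a locally presentable stable category, let $\Filt(\cs)$ consist of the colimits of smooth chains which start at $0$ and whose links have cofibres in the set $\cs$. We again call such classes deconstructible.

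\begin{coro}\label{stable}
Let $F_j:\ct\to\ct_j$ be a small family of colimit preserving functors between locally presentable stable categories. Let each $\cf_j\subseteq\ct_j$ be a deconstructible class, or the closure of one under retracts. Then $\cf=\bigcap_jF_j^{-1}\cf_j$ is deconstructible.
\end{coro}
\begin{proof}
For a set $\cs$ of objects, put $\cx_\cs=\{\Sigma^{-1}N\to0\mid N\in\cs\}$. The pushouts of these morphisms are the morphisms with cofibres in $\cs$. So $\cell(\cx_\cs)$ consists of the morphisms $A\to B$ whose cofibre $C$ lies in $\Filt(\cs)$. Indeed, a chain starting at $A$ gives a filtration of $C$ by taking cofibres, and a filtration $(C_\alpha)$ of $C$ gives the chain of fibres of $C_\alpha\to\Sigma A$.

Let $\cf_j$ be given by a set $\cs_j$, and let $\cc_j$ be $\cell(\cx_{\cs_j})$ or $\cof(\cx_{\cs_j})$, according to the case. Cofibres of morphisms from $\cc_j$ lie in $\cf_j$. For $N\in\cf_j$, both $0\to N$ and $\Sigma^{-1}N\to0$ lie in $\cc_j$. Hence the same two statements hold for $\cc=\bigcap F_j^{-1}\cc_j$ and $\cf$. By \ref{retracts}(1), \ref{products} and \ref{main}, $\cc$ is generated by a set. Let $\cs\subseteq\cf$ be the set of cofibres of the generators. The morphisms $0\to N$ show that $\cf\subseteq\Filt(\cs)$. The converse holds because $\cx_\cs\subseteq\cc$.
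\end{proof}

\begin{rem}
Let $\cs^\perp$ consist of the objects $Y$ with $\pi_0\Map(N,Y)=0$ for all $N\in\cs$. By \ref{soa}, applied to $Z\to0$ and $\cx_{\Sigma\cs}$, every $Z$ lies in a cofibre sequence $X\to Z\to Y$ with $X\in\Filt(\cs)$ and $Y\in\cs^\perp$. Moreover, $\Filt(\cs)\subseteq{}^\perp(\cs^\perp)$, because $X\to0$ lies in $\cell(\cx_{\Sigma\cs})$ for $X\in\Filt(\cs)$. So $\cs$ generates a torsion pair whose left class is the closure of $\Filt(\cs)$ under retracts. By \ref{stable}, the left classes of torsion pairs generated by sets are closed under small intersections and under preimages along colimit preserving functors. The same is true for weight structures, that is, for torsion pairs whose left class is closed under $\Sigma^{-1}$.
\end{rem}

\section{Limits under weaker assumptions}
We first show that $U$ must preserve both kinds of cellular colimits in \ref{main}, even if $U^{-1}\cell(\cl)$ is known to be a cellular structure. All examples in this section are ordinary categories.

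\begin{exam}
Let $U$ be the forgetful functor from Boolean algebras to sets, and take monomorphisms of sets as cellular. The functor $U$ preserves directed colimits but not pushouts. Monomorphisms of Boolean algebras form a cellular structure, being the morphisms with the left lifting property with respect to $2\to1$. They are not generated by a set, by the argument used for posets in \cite{AHRT}. Indeed, otherwise the injective Boolean algebras, which are the complete ones, would be closed under $\kappa$-directed colimits for some $\kappa$. But the algebra of bounded subsets of $\kappa$ and their complements is an incomplete $\kappa$-directed union of complete algebras.
\end{exam}

\begin{exam}
For an abelian group $M$, consider the canonical map
$$
\rho_M:M\otimes\prod_{n\geq1}\bz/n\to\prod_{n\geq1}M/nM.
$$
The functor $U:\Ab\to\Ab\times\Ab^2$ given by $UM=(M,\rho_M)$ is accessible and preserves all pushouts. Let $\cd$ consist of the pairs $(M,\rho)$ with $M$ torsion-free and $\rho$ injective. It is deconstructible: it is filtered by the objects $(H,0)$ with $H\subseteq\bq$, and $(0,\id_C)$ and $(0,0\to C)$ with $C$ cyclic. Take the monomorphisms with cokernels in $\cd$ as cellular. Since $U$ keeps pure exact sequences exact, their preimage consists of the monomorphisms with cokernels in $U^{-1}\cd$.

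Let $M$ be torsion-free. The domain of $\rho_M$ is the directed colimit of the groups $\prod H/nH$ over finitely generated $H\subseteq M$. So $\rho_M$ is injective if and only if elements $y_n\in M$ generate a finitely generated group whenever the elements $ny_n$ do. An infinite subgroup of $(\bq/\bz)^r$ has elements of unbounded order. Hence the condition says that every finitely generated subgroup has a finitely generated pure closure. By Pontryagin's criterion, $U^{-1}\cd$ is the class of $\aleph_1$-free groups. This class is closed under transfinite extensions but is not deconstructible (\cite{EGPT}, \cite{HT}). So the preimage is a cellular structure which is not generated by a set.
\end{exam}

Intersections of cellular structures on one category are special limits. They show that the categories must be accessible and the limits small.

\begin{exam}
(1) Consider the large complete lattice consisting of $0$, $1$ and a proper class of pairwise incomparable elements between them. All its objects are finitely presentable. For distinct atoms $y$ and $z$, the intersection of $\cell\{0\to y\}$ and $\cell\{0\to z\}$ consists of the identities and the morphisms $a\to1$ for atoms $a\neq y,z$. It is not generated by a set.

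(2) Let $\Gra$ be the category of sets with a binary relation, and $K_\nu$ the complete loopless graph on $\nu$ vertices. By \ref{main}, applied to the functor to the terminal category, the class of all morphisms of $\Gra$ is generated by a set $\cy$. Let $\cc_\lambda$ be the structure on $\Gra\times\Gra$ generated by the morphisms
$$
f_\nu=(\id_{K_\nu},\emptyset\to K_\nu)\ \text{ for }\nu<\lambda,
\qquad
(\id_{K_\lambda},y)\ \text{ for }y\in\cy.
$$
The intersection $\cc$ of all $\cc_\lambda$ contains every $f_\nu$. If $(u,g)\in\cc$ then $u$ is an isomorphism. If, moreover, the domain $G$ of $u$ is loopless, then taking $\lambda>|G|$ shows that $g$ adjoins a coproduct of complete graphs with at most $|G|$ vertices each. Only such morphisms can be used to build $f_\nu$. So if $\cc$ were generated by a set, all $K_\nu$ would be coproducts of graphs of uniformly bounded size, which is false.
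\end{exam}

Without the accessibility of the functors, both \ref{pullback} and \ref{main} fail.

\begin{exam}
Let $\Inj$ be the category of sets and injections. Let $\Phi:\Inj\to\Ab$ send all sets to $\bz$, bijections to the identity, and the other injections to $0$.

(1) Take isomorphisms as cellular in $\Inj$, and all morphisms as cellular in $\two=\{0<1\}$. Both $\Phi$ and the constant functor $\two\to\Ab$ with value $\bz$ preserve cellular colimits. Their pseudopullback is the product of $\two$ and a groupoid with a proper class of components, and all its morphisms are cellular. It is not generated by a set.

(2) Let $\ck$ be the free completion of $\Inj$ under coproducts. Its objects are families $(S_i)_{i\in I}$ of sets. A morphism is a map $f:I\to I'$ with injections $S_i\to S'_{f(i)}$. This category is finitely accessible. Let $U:\ck\to\Ab$ be the coproduct preserving extension of $\Phi$. A morphism is sent to a monomorphism if and only if it is a coproduct injection. Thus coproduct injections form a cellular structure left-induced from the monomorphisms of $\Ab$. It is not generated by a set, because every set would have to occur, up to bijection, in the codomain of a generator.
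\end{exam}

Corollary \ref{preimage} behaves differently. A part of it holds for all functors preserving cellular colimits, and its proof follows the first half of the proof of \cite{MR} 3.2.

\begin{lemma}\label{half}
Let $F:\ck\to\cl$ be any functor between semicombinatorial categories which preserves cellular colimits, and put
$$
\cc=\cell(\ck)\cap F^{-1}\cell(\cl).
$$
There is $\kappa$ such that $\ck$ is $\kappa$-accessible and every $f\in\cc$ is the composite of a smooth chain whose links lie in $\cc$ and are pushouts of cellular morphisms of $\ck_\kappa$.
\end{lemma}
\begin{proof}
Let sets $\cx$ and $\cy$ generate $\ck$ and $\cl$. Choose an uncountable $\kappa$ such that both categories are $\kappa$-accessible, $\cx$ lies in $\ck_\kappa$, and $F\cx$ and $\cy$ lie in $\cl_\kappa$. Let $f:A\to B$ be in $\cc$. By \ref{fat}, $f$ and $Ff$ are given by $\kappa$-good diagrams $D:P\to\ck$ and $E:P'\to\cl$ with one-element bases and with cells in $\cx$ and $\cy$. All initial segments of $P$ and $P'$ below are non-empty, so they contain the base.

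The canonical morphism $(FD)_S\to F(D_S)$ is an isomorphism. This follows by induction on the least $\beta$ with $S\subseteq P_\beta$, the case $\beta=0$ being clear. For $\beta=\alpha+1$ use \eqref{unions} with $S=(S\cap P_\alpha)\cup\down c_\alpha$, and for a limit $\beta$ use it with $S=\bigcup_{\alpha<\beta}S\cap P_\alpha$. In both cases the colimit in $\ck$ is cellular, so $F$ preserves it. Hence the two functors $R\mapsto FD_R$ and $R'\mapsto E_{R'}$ to $\cl/FB$ send directed unions to colimits. Let $\cz$ be their pseudopullback. We construct a smooth chain in $\cz$, starting from the pair of bases and taking unions at limit ordinals.

Suppose that we have reached $(R,R')$ with $R\neq P$, and put $Z=FD_R\cong E_{R'}$. In $Z/\cl$, the object $FB$ is the $\kappa$-directed colimit of the objects $FD_{R\cup S}$, and also of the objects $E_{R'\cup S'}$, where $S$ and $S'$ are bounded. By \ref{segments}(1), each of these arises from $Z$ by fewer than $\kappa$ pushouts of morphisms of $\cl_\kappa$. So each is $\kappa$-presentable in $Z/\cl$. Apply \ref{interlace} with $\mu=\omega$, starting from a bounded segment not contained in $R$, and take unions. We get $T\supsetneq R$ and $T'\supseteq R'$ with $|T\setminus R|<\kappa$, and an isomorphism $FD_T\cong E_{T'}$ under $Z$ and over $FB$. This is a morphism $(R,R')\to(T,T')$ in $\cz$, and we take it as the next link.

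The construction ends with $R=P$. So $f$ is the composite of a smooth chain with links $D_R\to D_T$. Such a link lies in $\cc$, because it is cellular and its image is isomorphic to $E_{R'}\to E_{T'}$. It is built from fewer than $\kappa$ cells. Apply \ref{fat} to it, with a base $I$ presenting $D_R$ by $\kappa$-presentable objects. All cells of the resulting diagram $D'$ lie in one bounded segment $S$. By \eqref{unions} and \ref{segments}, the link is a pushout of the cellular morphism $D'_{S\cap I}\to D'_S$ of $\ck_\kappa$.
\end{proof}

Vop\v enka's principle says that $\Gra$ has no large discrete full subcategory. It implies that every full subcategory of an ordinary locally presentable category has a small dense subcategory (\cite{AR} Chapter 6). In particular, every class of objects of such a category has a \emph{weakly initial} subset: each member of the class receives a morphism from a member of the subset. The same then holds in every accessible $\infty$-category. Indeed, such a category is a full subcategory of a presheaf $\infty$-category, and the latter receives an essentially surjective functor from an ordinary locally presentable category of simplicial presheaves (\cite{L} 5.1.1.1). It suffices to take a weakly initial subset of the preimage of the given class.

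\begin{theo}\label{vp}
The following statements are equivalent.
\begin{enumerate}
\item Vop\v enka's principle.
\item For every functor $F:\ck\to\cl$ between semicombinatorial categories which preserves cellular colimits, the cellular structure $\cell(\ck)\cap F^{-1}\cell(\cl)$ is generated by a set.
\item Statement {\rm (2)} holds for ordinary combinatorial categories.
\end{enumerate}
\end{theo}
\begin{proof}
$(1)\Rightarrow(2)$. Take $\cc$ and $\kappa$ from \ref{half}. Up to isomorphism, there is only a set of cellular morphisms $g:X\to X'$ of $\ck_\kappa$. For each of them, consider the class of those $u:X\to K$ for which the pushout $u_*g$ lies in $\cc$. As $X/\ck$ is accessible, this class has a weakly initial subset $W_g$. Then every pushout of $g$ lying in $\cc$ is a pushout of $u_*g$ for some $u\in W_g$. By \ref{half}, the set of all these morphisms $u_*g$ generates $\cc$.

$(2)\Rightarrow(3)$ follows from \ref{examples}(1).

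$(3)\Rightarrow(1)$. Suppose that the graphs $G_\alpha$, indexed by all ordinals, form a discrete full subcategory of $\Gra$. Define $\varphi:\Gra\to\two$ by putting $\varphi G=1$ if and only if $G$ receives a morphism from some $G_\alpha$. Let $\ck=\Gra\times\two$ be generated by $(\emptyset,0)\to(\emptyset,1)$. Its cellular morphisms are those with an invertible first component. Let $\cl=\two\times\two$ be generated by $(1,0)\to(1,1)$. Both categories are combinatorial, and $F=\varphi\times\id$ preserves cellular colimits.

Up to isomorphism, the non-invertible members of $\cell(\ck)\cap F^{-1}\cell(\cl)$ are the morphisms $e_G:(G,0)\to(G,1)$ with $\varphi G=1$. Suppose that a set of morphisms $e_{H_j}$ generates this class, and choose morphisms $G_{\alpha_j}\to H_j$. For every $\alpha$, the morphism $e_{G_\alpha}$ is then a pushout of some $e_{H_j}$. This gives a morphism $G_{\alpha_j}\to H_j\to G_\alpha$, so $\alpha=\alpha_j$. This is impossible, since the ordinals $\alpha_j$ form a set.
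\end{proof}

\begin{thebibliography}{HKRS}
\bibitem[AHRT]{AHRT} J. Ad\'amek, H. Herrlich, J. Rosick\'y and W. Tholen, \emph{Weak factorization systems and topological functors}, Appl. Categ. Structures 10 (2002), 237--249.

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press 1994.

\bibitem[Ba]{Ba} R. W. Barton, \emph{A model 2-category of enriched combinatorial premodel categories}, arXiv:2004.12937.

\bibitem[BG]{BG} J. Bourke and R. Garner, \emph{Algebraic weak factorisation systems I: accessible AWFS}, J. Pure Appl. Algebra 220 (2016), 108--147.

\bibitem[CKR]{CKR} S. Cox, M. Kamsma and J. Rosick\'y, \emph{Cellular generation revisited}, arXiv:2606.11030.

\bibitem[EGPT]{EGPT} S. Estrada, P. A. Guil Asensio, M. Prest and J. Trlifaj, \emph{Model category structures arising from Drinfeld vector bundles}, Adv. Math. 231 (2012), 1417--1438.

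\bibitem[GKR]{GKR} R. Garner, M. K\c{e}dziorek and E. Riehl, \emph{Lifting accessible model structures}, J. Topol. 13 (2020), 59--76.

\bibitem[He]{He} S. Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

\bibitem[HT]{HT} D. Herbera and J. Trlifaj, \emph{Almost free modules and Mittag-Leffler conditions}, Adv. Math. 229 (2012), 3436--3467.

\bibitem[HKRS]{HKRS} K. Hess, M. K\c{e}dziorek, E. Riehl and B. Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. 10 (2017), 324--369.

\bibitem[Ke]{Ke} J. Kelly, \emph{Flat model structures for accessible exact categories}, arXiv:2401.06679.

\bibitem[LPRV]{LPRV} M. Lieberman, L. Positselski, J. Rosick\'y and S. Vasey, \emph{Cofibrant generation of pure monomorphisms}, J. Algebra 560 (2020), 1297--1310.

\bibitem[L1]{L} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press 2009.

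\bibitem[L2]{K} J. Lurie, \emph{Kerodon}, https://kerodon.net.

\bibitem[MP]{MP} M. Makkai and R. Par\'e, \emph{Accessible Categories: The Foundations of Categorical Model Theory}, Contemp. Math. 104, AMS 1989.

\bibitem[MR]{MR} M. Makkai and J. Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra 218 (2014), 1652--1664; arXiv:1304.7572.

\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v r\'\i nek, \emph{On a fat small object argument}, Adv. Math. 254 (2014), 49--68.

\bibitem[SS]{SS} M. Saor\'\i n and J. \v S\v tov\'\i\v cek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. 228 (2011), 968--1007.

\bibitem[S]{S} J. \v S\v tov\'\i\v cek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. 25 (2013), 193--219.
\end{thebibliography}

\end{document}
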